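\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{IntroShapes}{Theorem~\ref{shapes}}
\newtheorem*{IntroLinear}{Theorem~\ref{linear}}
\newtheorem*{IntroClass}{Theorem~\ref{class}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Annular Rasmussen invariants: A short proof of the 3-braid classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

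\begin{abstract}
We give short proofs of Martin's theorems that the annular Rasmussen invariant $d_t$ takes finitely many shapes on closed $n$-braids, that it is linear on $[0,1]$ for closed 3-braids, and that for a 3-braid both $d_t$ and $s$ are given by an explicit rule in Murasugi's normal form. The rule comes from a single skein exact sequence. The argument uses no computer calculation, and the only nontrivial link whose Khovanov homology is quoted is the torus knot $T(2,5)$.
\end{abstract}

\section{Introduction}

In~\cite{Ras}, Rasmussen extracted a knot invariant $s$ from the quantum filtration on Lee's deformation~\cite{Lee} of the Khovanov complex~\cite{Kho}, and in~\cite{BW} Beliakova and Wehrli carried the construction over to oriented links. For a link in a thickened annulus the complex has a further grading~\cite{APS,Rob}. Grigsby, Licata, and Wehrli~\cite{GLW} used it to refine $s$ to a piecewise linear function $d_t$ with $d_0=s-1$. This function is defined on $[0,2]$ and is symmetric about $t=1$, so we consider only $t\in[0,1]$.

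In~\cite{Mar}, Martin proved the following three theorems about the closure $\widehat\beta$ of a braid $\beta$ of writhe $w(\beta)$. Our purpose is to prove them more simply.

\begin{IntroShapes}
As $\beta$ ranges over the $n$-braids, the function $d_t(\widehat\beta)-w(\beta)$ stays in a finite set that can be listed explicitly.
\end{IntroShapes}

\begin{IntroLinear}
For a 3-braid $\beta$ there is an $\eps(\beta)\in\{-1,0,1\}$ with
\[
d_t(\widehat\beta)=w(\beta)-(1+2\eps(\beta))(1-t),\qquad s(\widehat\beta)=w(\beta)-2\eps(\beta).
\]
\end{IntroLinear}

\begin{IntroClass}
The number $\eps(\beta)$, and hence $s(\widehat\beta)$ and $d_t(\widehat\beta)$, is given for every 3-braid by an explicit rule in the Murasugi normal form of $\beta$.
\end{IntroClass}

The rule is stated at the start of Section~\ref{three}. It is the hardest of the three results, and the proof in~\cite{Mar} is the only one we know that covers all closed 3-braids. That proof first determines when Plamenevskaya's invariant $\psi$ vanishes, using results on right-veering braids, the thinness of quasi-alternating links, and a separate calculation for one braid. It then quotes the Khovanov homology of individual links, and treats a last exceptional link by a long tangle calculation that is finished by computer.

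All of these steps are replaced here by one observation. Let $h$ be the full twist on three strands. If a crossing $\sigma_2^{-1}$ is appended to $h^d\sigma_1^p\sigma_2^m$, then its unoriented smoothing is the torus link $T(2,p)$, whatever $d$ and $m$ are. For $|p|\le1$ this is an unlink, so it occupies a single homological degree in the skein sequence. It follows that $\eps(h^d\sigma_1^p\sigma_2^m)$ can change only between $m=-4d$ and $m=-4d-1$. The same sequence with $p=-5$ supplies the two starting values that are not found by comparison with an unlink. The description of $\psi$ becomes a corollary.

\begin{rem}
Several of the ideas are not ours. Splitting $d_t$ into two partial invariants according to the quantum grading mod~4 was suggested by Wehrli, as recorded in a remark in Section~3 of the arXiv version of~\cite{Mar}. We carry out that suggestion. Listing paths in an arrangement of lines, and comparing normal forms by adding crossings, both come from~\cite{Mar}. The closest precedent for our twisting argument is the work of Hubbard and Lee~\cite{HL}, who show that the vanishing of $\psi$ stabilizes under repeated twisting. They also single out the braids $h\sigma_1\sigma_2^{-k}$, which they treat by thinness. Skein sequences were used to study the Khovanov homology of closed 3-braids by Turner~\cite{Tur} and Lowrance~\cite{Low}, and Sch\"utz~\cite{Sch} has since obtained much finer information by tangle methods. For 3-braid \emph{knots}, $s$ was computed earlier by Greene~\cite{Gre} using quasi-alternating links. Martin's exceptional link is $T(3,3)$ with one component reversed, so its $s$ invariant is also a case of a later theorem of Ren~\cite{Ren}. We do not use the theorems mentioned in this remark.
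\end{rem}

Section~\ref{background} fixes conventions and lists the results that we quote. Section~\ref{general} proves Theorems~\ref{shapes} and~\ref{linear}, and Section~\ref{three} proves Theorem~\ref{class}. Section~\ref{compare} deduces the statement about $\psi$.

\section{Background}\label{background}

\subsection{3-braids}

The group $B_3$ has generators $\sigma_1,\sigma_2$ and the relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. We write $\sim$ for conjugacy. Conjugation by $\sigma_1\sigma_2\sigma_1$ exchanges the two generators. The full twist
\[
h=(\sigma_1\sigma_2)^3=\sigma_1^2\sigma_2\sigma_1^2\sigma_2=\sigma_1\sigma_2^2\sigma_1\sigma_2^2
\]
is central, and the mirror automorphism $\sigma_i\mapsto\sigma_i^{-1}$ inverts it. The last two expressions for $h$ give $h\sigma_2^{-1}=\sigma_1^2\sigma_2\sigma_1^2$ and $\sigma_1\sigma_2^3\sigma_1\sigma_2^2=\sigma_1\sigma_2\sigma_1^{-1}h=\sigma_2^{-1}\sigma_1\sigma_2h$. Therefore
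\begin{align}
h\sigma_1^m\sigma_2^{-1}&\sim\sigma_1^{m+4}\sigma_2,\label{id1}\\
h\sigma_1\sigma_2^{m}&\sim\sigma_1\sigma_2^3\sigma_1\sigma_2^{m+2}.\label{id2}
\end{align}

\begin{lem}[Murasugi~\cite{Mur}, in the form given in~\cite{Bal}]
Each conjugacy class in $B_3$ meets one of the following three families:
\begin{enumerate}
\item $h^d\sigma_1\sigma_2^{-a_1}\cdots\sigma_1\sigma_2^{-a_\ell}$, where $d\in\Z$ and the $a_i$ are nonnegative and not all zero;
\item $h^d\sigma_2^m$, where $d,m\in\Z$;
\item $h^d\sigma_1^m\sigma_2^{-1}$, where $d\in\Z$ and $-3\le m\le-1$.
\end{enumerate}
\end{lem}

Write $\alpha\preceq\beta$ if $\alpha$ can be obtained from $\beta$ by a sequence of conjugations and right multiplications by the elements $\sigma_i^{-1}$. Inserting a negative letter anywhere in a word, or deleting a positive letter, moves a braid down in this preorder.

\subsection{The Khovanov--Lee complex of a braid closure}

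We use rational coefficients. Let $D$ be an oriented link diagram with $c_+$ positive and $c_-$ negative crossings. A \emph{generator} of the vector space $C(D)$ is a complete resolution of $D$ with each circle labeled $v_+$ or $v_-$. If the resolution uses the $1$-smoothing at $\rho$ crossings, the generator has gradings
\[
i=\rho-c_-,\qquad j=\#v_+-\#v_-+\rho+c_+-2c_-.
\]
The parity of $j$ is the same for all generators. Khovanov's differential $\partial$ has bidegree $(1,0)$ and its homology is $\Kh^{i,j}(D)$. Lee's differential is $\partial+\Phi$, where $\Phi$ has bidegree $(1,4)$. Cycles and boundaries refer to Lee's differential unless $\partial$ is mentioned. In the basis $\mathbf a=v_-+v_+$, $\mathbf b=v_--v_+$, Lee's map for the splitting of a circle is
\begin{equation}\label{split}
\mathbf a\mapsto\mathbf a\otimes\mathbf a,\qquad \mathbf b\mapsto\mathbf b\otimes\mathbf b .
\end{equation}

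Now let $D=\widehat\beta$ be the closure of an $n$-braid word of writhe $w$, drawn in the annulus and oriented as a braid. The annular grading $k$ of a generator is $\#v_+-\#v_-$, counted over the essential circles only. The oriented resolution consists of $n$ concentric essential circles and has $i=0$. Its two alternating labelings $\mathbf a\otimes\mathbf b\otimes\mathbf a\otimes\cdots$ and $\mathbf b\otimes\mathbf a\otimes\mathbf b\otimes\cdots$ are Lee's cycles $\fraks_o$ and $\fraks_{\bar o}$. It will not matter which is which.

For a nonzero chain $z$, let $j_t(z)$ be the least value of $j-tk$ on the generators occurring in $z$. For a nonzero Lee homology class $\eta$, let $\gr_t\eta$ be the greatest value of $j_t$ on the cycles representing $\eta$. By definition
\[
d_t(\widehat\beta)=\gr_t[\fraks_o],\qquad s(\widehat\beta)=\gr_0[\fraks_o]+1 .
\]

\begin{prop}\label{facts}
The following facts are standard.
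\begin{enumerate}
\item $\Kh$ and $s$ are invariants of oriented links in $S^3$ \textup{\cite{Kho,Ras,BW}}. In particular an unlink of $c$ components has $s=1-c$, and its Khovanov homology lies in degree $i=0$. For the unknot it lies in $j=\pm1$.
\item Mirroring a link replaces $\Kh^{i,j}$ by $\Kh^{-i,-j}$ \textup{\cite[\S7.3]{Kho}}.
\item $\Kh^{4,j}(T(2,5))=0$ unless $j=11$ \textup{\cite[\S6.2]{Kho}}.
\end{enumerate}
\end{prop}

\section{The shapes of the annular Rasmussen invariant}\label{general}

Fix an $n$-braid word $\beta$ of writhe $w$. The Lee complex is a direct sum $C_0\oplus C_1$, where $C_r$ is spanned by the generators with $j-w\equiv 2r-n\pmod 4$. A generator on the oriented resolution with $\nu$ labels $v_+$ has
\begin{equation}\label{oriented}
j-w=k=2\nu-n,\qquad\text{so that}\qquad j_t-w=(2\nu-n)(1-t).
\end{equation}
It lies in $C_r$ exactly when $\nu\equiv r\pmod 2$. The substitution $v_+\mapsto-v_+$ exchanges $\fraks_o$ and $\fraks_{\bar o}$, so the component of $\fraks_o$ in $C_r$ is the cycle $\fraks^r=\frac12(\fraks_o+(-1)^r\fraks_{\bar o})$.

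\begin{lem}\label{meets}
Every cycle homologous to $\fraks^r$ has a nonzero component on the oriented resolution. In particular $[\fraks^r]\ne0$.
\end{lem}

\begin{proof}
Expand chains in the basis of labelings by $\mathbf a$ and $\mathbf b$, and consider the coefficient of $\fraks_o$. An edge of the cube that ends at the oriented resolution splits one circle into two adjacent circles. By~\eqref{split} these receive equal labels, whereas the labels of $\fraks_o$ alternate. So the coefficient is $0$ on every boundary. On $\fraks^r$ it is $\frac12$.
\end{proof}

Set $f_r(t)=\gr_t[\fraks^r]-w$. Projecting a representative of $[\fraks^r]$ to $C_r$ cannot lower $j_t$, so $f_r$ can be computed inside $C_r$. The representatives of $[\fraks_o]$ are the sums of a representative of $[\fraks^0]$ in $C_0$ and a representative of $[\fraks^1]$ in $C_1$. Hence
\begin{equation}\label{min}
d_t(\widehat\beta)-w=\min\{f_0(t),f_1(t)\}.
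\end{equation}
Let $\nu_r$ be whichever of $n-1$ and $n$ is congruent to $r$ mod~$2$. Then
\begin{equation}\label{bounds}
(2r-n)(1-t)\ \le\ f_r(t)\ \le\ (2\nu_r-n)(1-t).
\end{equation}
Indeed, by~\eqref{oriented} the left side is $j_t(\fraks^r)-w$, and the right inequality follows from Lemma~\ref{meets} and~\eqref{oriented}. At $t=1$ this recovers the identity $d_1(\widehat\beta)=w$ of~\cite{GLW}.

Let $\cF_r(n)$ be the set of continuous functions on $[0,1]$ that satisfy the bounds~\eqref{bounds} and whose graphs lie in the union of the lines $y=J-kt$ with
\begin{equation}\label{lines}
J,k\in\{-n,-n+2,\dots,n\},\qquad J\equiv 2r-n \pmod 4,\qquad J=k\ \text{ if }\ |k|=n .
\end{equation}
Such a function can change lines only where two of these finitely many lines cross. So $\cF_r(n)$ is finite, and it is listed by following the lines from left to right.

\begin{thm}\label{shapes}
For every $n$-braid $\beta$, the function $d_t(\widehat\beta)-w(\beta)$ belongs to the finite set
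\[
\{\min(g_0,g_1)\ :\ g_0\in\cF_0(n),\ g_1\in\cF_1(n)\}.
\]
\end{thm}

\begin{proof}
By~\eqref{min} it is enough to show that $f_r\in\cF_r(n)$. A generator of $C_r$ defines a linear function $j_t-w=J-kt$, where $J=j-w\equiv2r-n\pmod4$. The function $f_r$ is a finite maximum of minima of these, so it is continuous and its graph lies in the union of their graphs.

If a resolution is not the oriented one, then a radial arc passing between the cap and the cup of an unoriented smoothing meets it in $n-2$ points. Its generators therefore have $k\equiv n\pmod 2$ and $|k|\le n-2$. Generators on the oriented resolution have $J=k$ by~\eqref{oriented}. Finally, if $|J|>n$ then $|J-kt|>n(1-t)$ on $[0,1]$, and by~\eqref{bounds} this line misses the graph of $f_r$. The lines that remain satisfy~\eqref{lines}.
\end{proof}

\begin{example}
Put $u=1-t$. For four strands, $\cF_0(4)=\{0,\pm4u,\pm\min(2t,4u)\}$ and $\cF_1(4)=\{\pm2u\}$. There are seven minima, in agreement with~\cite{Mar}. For five strands,
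\[
\cF_0(5)=\{-5u,\ -u,\ 3u,\ \max(-1-t,-5u),\ \max(-1-3t,-5u),\ \min(-1+3t,3u)\}
\]
and $\cF_1(5)=-\cF_0(5)$. This leaves 16 candidates, where the method of~\cite{Mar} leaves 18. We do not claim that every candidate occurs.
\end{example}

\begin{thm}\label{linear}
For a 3-braid $\beta$ there is an $\eps(\beta)\in\{-1,0,1\}$ such that
\[
d_t(\widehat\beta)=w(\beta)-(1+2\eps(\beta))(1-t)\quad\text{for } t\in[0,1].
\]
In particular $s(\widehat\beta)=w(\beta)-2\eps(\beta)$.
\end{thm}

\begin{proof}
Fix $r$, and suppose that two distinct lines from~\eqref{lines} cross at some $t\in(0,1)$. Then $J-J'=t(k-k')$ is a nonzero multiple of $4$, so $|k-k'|>4$. For $n=3$ this forces $\{k,k'\}=\{3,-3\}$. But then $J=k$ and $J'=k'$, which gives $t=1$, a contradiction.

So each $f_r$ follows a single line, and it vanishes at $t=1$. Thus $f_0$ is $-3(1-t)$ or $1-t$, and $f_1$ is $-(1-t)$ or $3(1-t)$. Their minimum is $-3(1-t)$, $-(1-t)$, or $1-t$.
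\end{proof}

\section{The invariants of closed 3-braids}\label{three}

It remains to find the conjugacy invariant $\eps=(w-s)/2$ on Murasugi's three families.

\begin{thm}\label{class}
The values of $\eps$ are as follows.
\begin{enumerate}
\item For $h^d\sigma_1\sigma_2^{-a_1}\cdots\sigma_1\sigma_2^{-a_\ell}$ in family 1, $\eps$ is $1$, $0$, or $-1$ according as $d>0$, $d=0$, or $d<0$.
\item In family 2,
\[
\eps(h^d\sigma_2^m)=
\begin{cases}
1&\text{if $d\ge2$, or $d=1$ and $m\ge-4$, or $d=0$ and $m\ge0$,}\\
-1&\text{if $d\le-2$, or $d=-1$ and $m\le3$,}\\
0&\text{otherwise.}
\end{cases}
\]
\item For $h^d\sigma_1^m\sigma_2^{-1}$ in family 3, $\eps=1$ if $d>0$ and $\eps=-1$ if $d\le0$.
\end{enumerate}
\end{thm}

\begin{rem}
In~\cite{Mar} the case $\eps=-1$ is described through the normal form of the mirror braid. The two descriptions agree. Up to conjugacy, mirroring preserves each family, and it acts by $d\mapsto-d$ on the first, by $(d,m)\mapsto(-d,-m)$ on the second, and, in view of~\eqref{id1}, by $(d,m)\mapsto(1-d,-4-m)$ on the third.
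\end{rem}

Our tool is the usual skein sequence. Let $\beta$ be a 3-braid word, and consider the last crossing of $\beta\sigma_i^{-1}$. Its $1$-smoothing gives the diagram $\widehat\beta$. Its $0$-smoothing is a cap and a cup, and gives a diagram $E$, which we orient in any way. Put $\lambda=\frac12(w(\beta)-w(E))$, which equals $c_-(E)-c_-(\widehat\beta)$. Sorting the generators by their smoothing at this crossing gives an exact sequence of complexes, for $\partial$ as well as for $\partial+\Phi$:
\begin{equation}\label{skein}
0\longrightarrow C(\widehat\beta)\{-1\}\longrightarrow C\bigl(\widehat{\beta\sigma_i^{-1}}\bigr)\longrightarrow C(E)[\lambda-1]\{3\lambda-2\}\longrightarrow0 .
\end{equation}
Here $[\,\cdot\,]$ and $\{\,\cdot\,\}$ raise the homological and quantum gradings, and the shifts are read off from the formulas in Section~\ref{background}. The inclusion is the identity on the oriented resolution, so it sends $\fraks_o$ to $\fraks_o$.

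\begin{lem}\label{mono}
If $\alpha\preceq\beta$ then $\eps(\alpha)\le\eps(\beta)$. Moreover:
\begin{enumerate}
\item $\eps(\beta)=1$ if $\beta\succeq1$;
\item $\eps(\sigma_2^{-1})=\eps(\sigma_1\sigma_2^{-1})=\eps(\sigma_1^{-1}\sigma_2)=0$;
\item $\eps(\beta)=-1$ if $\beta\preceq\sigma_1^{-1}\sigma_2^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusion in~\eqref{skein} shows that appending $\sigma_i^{-1}$ lowers $s$ by at most $1$. It lowers $w$ by exactly $1$, so it does not raise $\eps$. The braids $1$, $\sigma_2^{-1}$, $\sigma_1\sigma_2^{-1}$, $\sigma_1^{-1}\sigma_2$, $\sigma_1^{-1}\sigma_2^{-1}$ close to unlinks, so they have $\eps=1,0,0,0,-1$ respectively. The three claims follow because $|\eps|\le1$.
\end{proof}

\begin{lem}\label{torus}
Let $\beta=h^d\sigma_1^p\sigma_2^m$, and append $\sigma_2^{-1}$. For a suitable word for $\beta$ and orientation of $E$, the diagram $E$ in~\eqref{skein} represents $T(2,p)$, and $\lambda=4d+m$.
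\end{lem}

\begin{proof}
Let $\gamma=\sigma_1\sigma_2^2\sigma_1=h\sigma_2^{-2}$, the pure braid in which the first strand circles the other two. Use the word $\beta=\sigma_1^p\gamma^d\sigma_2^{2d+m}$. In $E$, the second and third strands are joined by a cap at the end of this word. Untwisting the cap removes $\sigma_2^{2d+m}$, and pulling it back through the loops of the first strand removes $\gamma^d$. What remains is the closure of the 2-braid $\sigma_1^p$ with a zigzag in its second strand. Orient $E$ as this closed 2-braid.

In the original diagram $E$, the crossings of $\sigma_1^p$ then contribute $p$ to the writhe. The two strands joined by the cap run in opposite directions. So the crossings of $\sigma_2^{2d+m}$ contribute $-(2d+m)$, and those of $\gamma^d$ cancel in pairs. Thus $w(E)=p-2d-m$, while $w(\beta)=p+6d+m$.
\end{proof}

We use Lemma~\ref{torus} twice, first with $|p|\le1$ and then with $p=-5$.

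\begin{prop}\label{twist}
Fix $d\in\Z$ and $p\in\{-1,0,1\}$. Then $\eps(h^d\sigma_1^p\sigma_2^m)$ is constant for $m<-4d$, and is constant for $m\ge-4d$.
\end{prop}

\begin{proof}
Let $\beta=h^d\sigma_1^p\sigma_2^m$ with $m\ne-4d$. We must show that $\eps(\beta\sigma_2^{-1})=\eps(\beta)$. Write~\eqref{skein} as $0\to X\to Y\to Z\to0$. By Lemma~\ref{torus}, $E$ is an unlink and $\lambda\ne0$, so $H^{-1}(Z,\partial)=0$.

For an integer $q$, let $X_q,Y_q,Z_q$ be the quotients of the three Lee complexes by the span of the generators with $j\ge q$. They again form a short exact sequence. The associated graded complex of $Z_q$ for the finite filtration by $j$ is a direct summand of $(Z,\partial)$. Hence $H^{-1}(Z_q)=0$, and $H^0(X_q)\to H^0(Y_q)$ is injective.

In $X$ we have $\gr_0[\fraks_o]\ge q$ exactly when $\fraks_o$ is a boundary in $X_q$, and likewise in $Y$. So $\gr_0[\fraks_o]$ is the same in $X$ and in $Y$. Because of the shift $\{-1\}$, this says that appending $\sigma_2^{-1}$ lowers $s$ by exactly $1$, and so $\eps$ is unchanged.
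\end{proof}

\begin{prop}\label{five}
The closure of $h\sigma_2^{-5}$ has $\Kh^{0,j}=0$ unless $j\in\{0,2\}$. Moreover $\eps(h\sigma_2^{-5})=\eps(h^{-1}\sigma_2^5)=0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{torus} to the conjugate $\beta=h\sigma_1^{-5}$, for which $\lambda=4$. By~\eqref{id1} we have $\beta\sigma_2^{-1}\sim\sigma_1^{-1}\sigma_2$, which closes to the unknot $U$. So~\eqref{skein} gives an exact sequence
\[
\Kh^{-4,\,j-11}(T(2,-5))\longrightarrow\Kh^{0,j}(\widehat\beta)\longrightarrow\Kh^{0,\,j-1}(U).
\]
By Proposition~\ref{facts}, the first group vanishes unless $j=0$, and the last vanishes unless $j\in\{0,2\}$. This proves the first claim.

For any closed braid, $\Kh^{0,q}\ne0$ when $q=\gr_0[\fraks^r]$. To see this, take a representative $z$ with $j_0(z)=q$. Its part of quantum degree $q$ is a $\partial$-cycle. If that part were $\partial y$, with $y$ of quantum degree $q$, then $z-(\partial+\Phi)y$ would be a representative with larger $j_0$.

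The numbers $\gr_0[\fraks^0]$ and $\gr_0[\fraks^1]$ are different mod~$4$. For $\widehat\beta$ they are therefore $0$ and $2$ in some order, and~\eqref{min} gives $s=1=w$. For the mirror image they are $-2$ and $0$ in some order, so $s=-1=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
We first establish the following values of $\eps$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|r|rl|rl}
h^d\sigma_1^p\sigma_2^m & -4d & \multicolumn{2}{c|}{m<-4d} & \multicolumn{2}{c}{m\ge-4d}\\ \hline
h\sigma_1\sigma_2^m            & -4 & 1  & (m=-5) & 1  & (m=0)\\
h\sigma_2^m                    & -4 & 0  & (m=-5) & 1  & (m=0)\\
\sigma_1\sigma_2^m             & 0  & 0  & (m=-1) & 1  & (m=0)\\
\sigma_2^m                     & 0  & 0  & (m=-1) & 1  & (m=0)\\
\sigma_1^{-1}\sigma_2^m        & 0  & -1 & (m=-1) & 0  & (m=1)\\
h^{-1}\sigma_2^m               & 4  & -1 & (m=0)  & 0  & (m=5)\\
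h^{-1}\sigma_1^{-1}\sigma_2^m  & 4  & -1 & (m=0)  & -1 & (m=4)
\end{array}
\]
By Proposition~\ref{twist}, each entry needs to be checked only at the value of $m$ in parentheses. Proposition~\ref{five} handles $h\sigma_2^{-5}$ and $h^{-1}\sigma_2^5$. Lemma~\ref{mono} handles the rest, once we note that~\eqref{id2} and its mirror image give
\[
h\sigma_1\sigma_2^{-5}\sim\sigma_1\sigma_2^3\sigma_1\sigma_2^{-3}\succeq1,\qquad
h^{-1}\sigma_1^{-1}\sigma_2^4\sim\sigma_1^{-1}\sigma_2^{-3}\sigma_1^{-1}\sigma_2^2\preceq\sigma_1^{-1}\sigma_2^{-1}.
\]
The first inequality comes from deleting both letters $\sigma_1$, and the second from deleting the second letter $\sigma_1^{-1}$. We now apply the monotonicity of $\eps$ to each family.

Let $\beta$ be in family 1, and put $A=\sum a_i\ge1$. Deleting all but one of the displayed letters $\sigma_1$, or all but one of the letters $\sigma_2^{-1}$, shows that
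\[
h^d\sigma_1\sigma_2^{-A}\ \preceq\ \beta\ \preceq\ h^d\sigma_1^\ell\sigma_2^{-1}\sim h^d\sigma_1^{-1}\sigma_2^\ell .
\]
If $d=0$, both ends have $\eps=0$. If $d>0$ then $\beta\succeq h\sigma_1\sigma_2^{-A}$, so $\eps(\beta)=1$. If $d<0$ then $\beta\preceq h^{-1}\sigma_1^{-1}\sigma_2^\ell$, so $\eps(\beta)=-1$.

In family 2, the cases $|d|\le1$ are in the table. If $d\ge2$ then $h^d\sigma_2^m\succeq h\sigma_1\sigma_2^m$, so $\eps=1$. If $d\le-2$ then $h^d\sigma_2^m\preceq h^{-1}\sigma_1^{-1}\sigma_2^m$, so $\eps=-1$.

Let $\beta$ be in family 3. If $d\le0$ then $\beta\preceq\sigma_1^{-1}\sigma_2^{-1}$, so $\eps(\beta)=-1$. If $d>0$ then $\beta\succeq\sigma_1^{m+4}\sigma_2\succeq1$ by~\eqref{id1}, so $\eps(\beta)=1$.
\end{proof}

\section{Comparison with the transverse invariant}\label{compare}

For a 3-braid $\beta$, let $v$ be the generator on the oriented resolution with every label $v_-$. Plamenevskaya~\cite{Pla} showed that $\psi(\widehat\beta)=[v]\in\Kh^{0,w-3}(\widehat\beta)$ is, up to sign, an invariant of the transverse closure, whose self-linking number is $\mathrm{sl}=w-3$. She also showed that $\psi$ vanishes on negative stabilizations, such as the braids $\sigma_1^\ell\sigma_2^{-1}$ with $\ell\in\Z$. With these two facts we recover Martin's corollary, still with rational coefficients.

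\begin{cor}
For a 3-braid $\beta$, the class $\psi(\widehat\beta)$ is nonzero exactly when $\eps(\beta)=1$, that is, when $s(\widehat\beta)=\mathrm{sl}(\widehat\beta)+1$.
\end{cor}

\begin{proof}
The term of $\fraks_o$ of least quantum degree is $v$. If $v=\partial y$ with $y$ homogeneous, then $\fraks_o-(\partial+\Phi)y$ has $j_0>w-3$, so $\eps(\beta)\le0$.

Conversely, the list in Theorem~\ref{class} shows that a braid with $\eps(\beta)\le0$ satisfies either $\beta\preceq\sigma_1^\ell\sigma_2^{-1}$ for some $\ell\in\Z$, or $\beta\preceq h\sigma_2^{-5}$. The inclusion in~\eqref{skein} preserves $v$, so the vanishing of $\psi$ passes downward along $\preceq$. It remains to note that for $h\sigma_2^{-5}$ the class $\psi$ lies in $\Kh^{0,-2}$, which is zero by Proposition~\ref{five}.
\end{proof}

\end{document}
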